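\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\Aa}{\mathcal A}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Jj}{\mathcal J}
\newcommand{\Kk}{\mathcal K}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Oo}{\mathcal O}
\newcommand{\HZ}{\mathrm{HZ}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Jst}{J_{\mathrm{st}}}
\newcommand{\p}{\partial}

\begin{document}

\title[Refined capacities without Floer homology]{Refined Hofer--Zehnder capacities near symplectic submanifolds without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kerman proved that a thin tubular neighborhood of radius $R$ of a closed symplectic submanifold has refined Hofer--Zehnder capacity $\pi R^2$, provided that the ambient manifold is geometrically bounded and symplectically aspherical and the unit normal bundle satisfies a homological condition. We give a short proof based on one moduli space of perturbed holomorphic spheres in the projective completion of the normal bundle. It uses no Floer homology and no gluing, and it requires only that the ambient manifold be weakly exact.
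\end{abstract}

\maketitle

\section{Introduction and results}

The Hofer--Zehnder capacity records how large a Hamiltonian supported in a given set can be before its flow must have a fast periodic orbit. For the cylinder $B^2(R)\times\R^{2l-2}$ it equals $\pi R^2$; see \cite{hz}. In \cite{ke}, Kerman asked whether the same holds for a tube of small radius $R$ around a closed symplectic submanifold. For a large class of submanifolds he proved a stronger statement, in which the orbit has period exactly one and its action lies in a prescribed interval. The purpose of this note is to give a short proof of that theorem.

\subsection{Hofer--Zehnder capacities}

Let $(W,\Om)$ be a symplectic manifold which is \emph{weakly exact}, meaning that $\Om|_{\pi_2(W)}=0$. Put $S^1=\R/\Z$. We keep the conventions of \cite{ke}. The vector field of a Hamiltonian $H$ is given by $\Om(X_H,\cdot)=-dH$, and a loop $x\colon S^1\to W$ with a spanning disc $w$ has action
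\[
\Aa_H(x)=\int_0^1H_t(x(t))\,dt-\int_{D^2}w^*\Om .
\]
A loop with action greater than $\max(H)$ cannot be constant.

A \emph{test Hamiltonian} on $U\subset W$ is a smooth function $H\colon W\to[0,\infty)$, compactly supported in $U$, whose zero set and maximum set both have interior points. For $\kappa>0$, the \emph{refined capacity} $c_{\HZ}^{1,\kappa}(U)$ is the supremum of $\max(H)$ over the test Hamiltonians on $U$ that have no contractible $1$--periodic orbit with action in $(\max(H),\max(H)+\kappa)$. It bounds the usual capacity $c_{\HZ}(U)$ from above.

\subsection{The main result}

Let $M\subset W$ be a closed symplectic submanifold of dimension $2m$ and codimension $2n>0$. Write $\omega=\Om|_M$, let $E\to M$ be the normal bundle, and let $U_R$ be the symplectic tubular neighborhood of radius $R$ (see Section~\ref{sec:tubes}). The unit normal bundle $S(E)$ is called \emph{homologically trivial in degree $2m$} if
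\begin{equation}\label{eq:split}
H_{2m}(S(E);\Z_2)\cong H_{2m}(M;\Z_2)\oplus H_{2(m-n)+1}(M;\Z_2).
\end{equation}

\begin{Theorem}\label{thm:main}
If $(W,\Om)$ is weakly exact and $S(E)$ is homologically trivial in degree $2m$, then for all sufficiently small $R>0$,
\[
c_{\HZ}^{1,\,2\pi R^2}(U_R)=\pi R^2 .
\]
\end{Theorem}

This is \cite[Theorem~1.3]{ke} with two hypotheses removed. We do not assume that $W$ is geometrically bounded, or that $c_1$ vanishes on $\pi_2(W)$.

\subsection{Other results}

Before \cite{ke}, Ginzburg and G\"urel \cite{gg} treated Hamiltonians that attain their maximum near all of $M$. After it, Lu \cite{lu} used Gromov--Witten invariants to compute the ordinary Hofer--Zehnder capacity of thin tubes around arbitrary closed symplectic submanifolds. His theorem gives orbits of period at most one, with no information on their action, so it does not bound the refined capacity. Usher \cite{us1} used Floer homology in disc bundles to find orbits of bounded period near $M$. Benedetti and Kang \cite{bk} bounded a relative version of the refined capacity for Liouville domains. We know of no proof of Kerman's theorem other than the original one.

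\subsection{Comparison of techniques}

The proof in \cite{ke} shows that a continuation map in filtered Floer homology is nonzero. It involves three model Hamiltonians and the indices of their Morse--Bott families of orbits, a passage to Lagrangian Floer theory and Po\'zniak's theorem on clean intersections, a spectral sequence, and a computation at the chain level.

We instead close up the tube to a bundle of projective spaces. We consider lines through a maximum point $p$ of $H$, and perturb their equation by switching on $H$ over the hemisphere containing the preimage $0$ of $p$. The resulting moduli space has an explicit end with cross-section $S^{2n-1}$. If the rest were compact, a fibre of $S(E)$ would bound, contradicting \eqref{eq:split}. So the spheres develop long necks, and these yield a $1$--periodic orbit of $H$. We choose the area of a line to \emph{divide} $\max(H)$. This keeps the constant orbits at infinity out of the action interval, and it takes the place of the index computations.

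Most of the ingredients are known. Bounding capacities with perturbed holomorphic spheres is the method of Floer, Hofer and Viterbo \cite{fhv,hv}, who vary a multiple of $H$ and obtain orbits of period at most one. The projective bundle is a symplectic cut \cite{le}, and it was applied to this problem by Lu \cite{lu}. Switching on $H$ amounts to a monotone homotopy from the constant $\max(H)$ down to $H$, an idea taken from the squeezing method of \cite{gg,ke}. Floer trajectories between a flat extremum and a nonconstant orbit also appear in Usher's work \cite[Section~5]{us2}. The use of a moduli space as a null-homology goes back to Gromov \cite{gr}. What is added here is the choice of moduli space and of the area of the lines.

\subsection{Organization of the paper}

Section~\ref{sec:tubes} describes the tubes and their completions, and reduces Theorem~\ref{thm:main} to an existence theorem for orbits. Section~\ref{sec:tools} states the three standard facts about holomorphic curves that we use. The existence theorem is proved in Section~\ref{sec:proof}.

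\section{Symplectic tubular neighborhoods}\label{sec:tubes}

\subsection{The definition}

Give the symplectic normal bundle $(E,\sigma_E)$ a compatible complex structure and a Hermitian connection. Define a one-form on $E$ by $\lambda_z(\xi)=\frac12\sigma_E(z,\xi^{\mathrm{vert}})$. The tube $U_R$ is the set $\{\|z\|\le R\}\subset E$ with the form $\omega+d\lambda$, where $\omega$ is pulled back from $M$. For small $R$, Weinstein's neighborhood theorem identifies it with a neighborhood of $M$ in $(W,\Om)$.

\subsection{Dynamics on $U_R$}

The vector field $Z(z)=iz$ preserves $\lambda$, and $\lambda(Z)=\frac12\|z\|^2$. By Cartan's formula,
\begin{equation}\label{eq:cartan}
i_Z\,d\lambda=-d\bigl(\tfrac12\|z\|^2\bigr).
\end{equation}
So the flow of $f(\|z\|^2)$ rotates the fibres with angular velocity $2f'$. If $|f'|<\pi$, all its $1$--periodic orbits are constant. There are test Hamiltonians of this kind on $U_R$ with maximum arbitrarily close to $\pi R^2$, and hence $c_{\HZ}^{1,2\pi R^2}(U_R)\ge\pi R^2$. The opposite inequality follows from the next theorem, in which $H$ may depend on time.

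\begin{Theorem}\label{thm:dyn}
Under the hypotheses of Theorem~\ref{thm:main}, the following holds for all sufficiently small $R>0$. Let $H\colon S^1\times W\to\R$ be smooth and supported in $S^1\times U_R$. Suppose that $h=\max(H)>\pi R^2$, and that $H=h$ on $S^1\times V$ for some nonempty open set $V$. Then $H$ has a contractible $1$--periodic orbit with action in $(h,h+2\pi R^2)$.
\end{Theorem}

\subsection{The projective completion}

Let $\pr\colon X=\mathbb P(E\oplus\C)\to M$ be the bundle of lines in $E\oplus\C$, and let $D=\mathbb P(E\oplus0)$. We identify $E$ with $X\setminus D$ by $z\mapsto[z:1]$, and $M$ with the zero section. The connection on $E$ and the trivial connection on $\C$ give a horizontal distribution on $X$ which is tangent to $D$.

Fix an $\omega$--compatible almost complex structure on $M$. Let $\Jst$ be its lift on horizontal vectors and the standard complex structure on the fibres. Then $\pr$ is holomorphic and $D$ is a $\Jst$--complex submanifold.

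\begin{Lemma}\label{lem:cut}
There is a $\rho_0>0$ such that, for $0<\rho\le\rho_0$, the manifold $X$ has a symplectic form $\Om_\rho$ with the following properties.
\begin{enumerate}
\item $\Om_\rho$ tames $\Jst$.
\item $(X\setminus D,\Om_\rho)$ is symplectomorphic to the interior of $U_\rho\subset W$.
\item A line in a fibre has area $\pi\rho^2$, and every sphere in $X$ has area in $\pi\rho^2\Z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\hat\lambda$ be the analogue of $\lambda$ on $E\oplus\C$. By \eqref{eq:cartan}, the restriction of $d\hat\lambda$ to the sphere bundle of radius $\rho$ descends to $X$. The result is $\rho^2\tau$, where $\tau$ is a closed form independent of $\rho$. On each fibre, $\tau$ is the Fubini--Study form for which lines have area $\pi$. Put $\Om_\rho=\omega+\rho^2\tau$.

We have $\omega(\xi,\Jst\xi)>0$ unless $\xi$ is vertical, and $\tau(\xi,\Jst\xi)>0$ for vertical $\xi\neq0$. Since the unit tangent bundle of $X$ is compact, (1) holds for small $\rho$.

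The map $z\mapsto(z,\sqrt{\rho^2-\|z\|^2})$ pulls $\hat\lambda$ back to $\lambda$, and it induces a diffeomorphism from the interior of $U_\rho$ to $X\setminus D$. This gives (2).

Finally, $\pi_2(X)$ is generated by a line in a fibre and by spheres in the zero section. On the zero section $\Om_\rho=\omega$, so those spheres have zero area by weak exactness. This gives (3).
\end{proof}

Condition \eqref{eq:split} is used only through the following lemma.

\begin{Lemma}\label{lem:fibre}
No fibre of $S(E)$ is null-homologous in $S(E)$ modulo $2$.
\end{Lemma}

\begin{proof}
With $\Z_2$ coefficients, the Gysin sequence reads
\[
0=H_{2m+1}(M)\to H_{2(m-n)+1}(M)\to H_{2m}(S(E))\to H_{2m}(M).
\]
By \eqref{eq:split} and a count of dimensions, the last map is onto. A class that projects to $[M]$ has intersection number one with every fibre.
\end{proof}

\section{Tools from the theory of holomorphic curves}\label{sec:tools}

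Let $(X,\Om)$ be a closed symplectic manifold, and let $O$ be an open subset of $S^2=\C\cup\{\infty\}$. Let $J=\{J_\zeta\}_{\zeta\in O}$ be a smooth family of tame almost complex structures, and write $|\xi|^2=\Om(\xi,J_\zeta\xi)$. Let $Y$ be a smooth one-form on $O$ with values in the Hamiltonian vector fields on $X$. By a \emph{solution} for $(J,Y)$ we mean a map $u\colon O\to X$ with $(du-Y(u))^{0,1}=0$. Its energy on $S\subset O$ is $\Ee(u;S)=\frac12\int_S|du-Y(u)|^2$.

\medskip
\noindent\textbf{(T1) Compactness} \cite[Theorem~4.6.1 and Section~8.1]{ms}. Let $u_k$ be solutions of bounded energy for data converging in $C^\infty_{\mathrm{loc}}$ to $(J,Y)$. Then a subsequence converges in $C^\infty_{\mathrm{loc}}$, away from finitely many points, to a solution $u\colon O\to X$ for $(J,Y)$. At each exceptional point $\zeta$, rescalings of the $u_k$ converge to a nonconstant $J_\zeta$--holomorphic sphere, called a \emph{bubble}. The sum of $\Ee(u;O)$ and the areas of these bubbles is at most $\limsup\Ee(u_k;O)$.

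\medskip
\noindent\textbf{(T2) Positivity of intersections} \cite[Proposition~7.1]{cm}. Let $D\subset X$ be a closed submanifold of real codimension two which is complex for an almost complex structure $I$. Suppose that $u\colon S^2\to X$ is $I$--holomorphic near $u^{-1}(D)$ and is not contained in $D$. Then $u^{-1}(D)$ is finite, and each of its points contributes at least one to $u\cdot D$.

\medskip
\noindent\textbf{(T3) Transversality} \cite[Sections~3.2, 3.4 and~8.3]{ms}. Fix $Y$, a class $F\in H_2(X;\Z)$, a point $p$ and a submanifold $D$ of codimension two. Within a given $C^0$--open set of maps, consider the solutions $u\colon S^2\to X$ in the class $F$ with $u(0)=p$ and $u(\infty)\in D$. The linearized operator $L_u$, acting on vector fields along $u$ that vanish at $0$ and are tangent to $D$ at $\infty$, is Fredholm of index $2c_1(F)-2$.

Let $\Jj$ be the set of families that agree with a given one outside an open set $\Oo\subset S^2\times X$. Suppose that, for each $J\in\Jj$, each solution $u$ has one of the following properties:
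\begin{itemize}
\item $L_u$ is onto;
\item $du-Y(u)\neq0$ at some $\zeta$ with $(\zeta,u(\zeta))\in\Oo$.
\end{itemize}
Then for $J$ in a residual subset of $\Jj$, every $L_u$ is onto and the solutions form a manifold with tangent spaces $\ker L_u$. This is the usual application of the Sard--Smale theorem. In the second case, an element of the cokernel of $L_u$ that annihilates all variations of $J$ vanishes near $\zeta$, and hence everywhere by unique continuation.

\section{The proof of Theorem~\ref{thm:dyn}}\label{sec:proof}

\subsection{The area of a line}

Assume that $\sqrt2R\le\rho_0$. Let $N$ be the largest integer strictly less than $h/\pi R^2$. Then $N\ge1$, so that $N<h/\pi R^2\le2N$. Define $A$ and $\rho$ by $A=\pi\rho^2=h/N$. We have
\begin{equation}\label{eq:A}
\pi R^2<A\le2\pi R^2\qquad\text{and}\qquad h\in A\Z .
\end{equation}
From now on $X$ carries the form $\Om=\Om_\rho$. We transfer $H$ and $V$ to $X$ by Lemma~\ref{lem:cut}(2), extending $H$ by zero. Since $\rho>R$, both $V$ and the support of $H$ miss a neighborhood of $D$. Sums and norms of points of $X\setminus D$ will always refer to the linear identification $X\setminus D=E$.

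\subsection{The moduli space}

Fix a point $p\in V$ and an open coordinate ball $B\ni p$ whose closure is a closed ball in $V$. Put $q=\pr(p)$, and let $F$ be the class of a line in the fibre over $q$. Thus $\Om(F)=A$, $F\cdot D=1$ and $c_1(F)=n+1$.

On $S^2\setminus\{0,\infty\}$ we use the coordinates $(s,t)\in\R\times S^1$ given by $\zeta=e^{-2\pi(s+it)}$. Let $\Delta_r=\{s\ge r\}\cup\{0\}$. This closed disc shrinks to $0$ as $r\to\infty$, and $t$ runs clockwise around its boundary.

Choose a smooth nondecreasing function $\beta(s)$ equal to $0$ for $s\le0$ and to $1$ for $s\ge1$. Let $\Jj$ be the set of smooth tame families $\{J_\zeta\}_{\zeta\in S^2}$ that equal $\Jst$ outside $\Oo=\operatorname{int}\Delta_0\times(V\setminus\overline B)$. For $J\in\Jj$, let $\Mm$ be the space of smooth maps $u\colon S^2\to X$ such that
\begin{equation}\label{eq:floer}
\begin{gathered}
\p_su+J_\zeta(u)\bigl(\p_tu-\beta(s)X_{H_t}(u)\bigr)=0,\\
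[u]=F,\qquad u(0)=p,\qquad u(\infty)\in D.
\end{gathered}
\end{equation}

The form $Y=\beta X_{H_t}\,dt$ is singular at $\zeta=0$, but it vanishes on $V$. For maps that send a fixed disc $\Delta_r$ into $V$, we can therefore cut $Y$ off inside $\Delta_r$ without changing the equation or the energy. This is how the tools of Section~\ref{sec:tools} will be applied near $0$.

\begin{Lemma}\label{lem:energy}
Every $u\in\Mm$ satisfies $u^{-1}(D)=\{\infty\}$ and
\begin{align}
\Ee(u;S^2)+\iint\beta'(s)\bigl(h-H_t(u)\bigr)\,ds\,dt&=A,\label{eq:total}\\
\int_0^1H_t(u(r,t))\,dt+\int_{\Delta_r}u^*\Om&=h+\Ee(u;\Delta_r)\quad\text{for }r\ge1.\label{eq:action}
\end{align}
\end{Lemma}

\begin{proof}
Near $u^{-1}(D)$ the map $u$ is $\Jst$--holomorphic. Since $F\cdot D=1$ and $p\notin D$, the first claim follows from (T2). The energy density is $|\p_su|^2$, and \eqref{eq:floer} gives
\[
|\p_su|^2+\beta'\bigl(h-H_t(u)\bigr)=\Om(\p_su,\p_tu)+\p_s\bigl[\beta\,(h-H_t(u))\bigr].
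\]
The term in square brackets vanishes when $|s|$ is large. Integrate over $S^2$ and over $\Delta_r$.
\end{proof}

Both terms on the left of \eqref{eq:total} are nonnegative, so $\Ee(u;S^2)\le A$. Because $t$ runs clockwise, the left side of \eqref{eq:action} is the action of the loop $u(r,\cdot)$ with the spanning disc $u|_{\Delta_r}$.

For $v\in E_q\setminus\{0\}$, let $u_v$ be the line $\zeta\mapsto p+\zeta v$. It belongs to $\Mm$ when $v$ is so small that $u_v(\Delta_0)\subset B$.

\begin{Lemma}\label{lem:manifold}
If $u\in\Mm$ and $u(\Delta_0)\subset\overline B$, then $u=u_v$ for some $v$. For generic $J\in\Jj$, the space $\Mm$ is a manifold of dimension $2n$.
\end{Lemma}

\begin{proof}
Suppose that $u(\Delta_0)\subset\overline B$. Then the equation and its linearization at $u$ are those of $\Jst$--holomorphic curves. The holomorphic sphere $\pr\circ u$ is null-homologous, and hence constant. So $u$ is a curve of degree one in the fibre over $q$, and the constraints give $u=u_v$.

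In this case $L_u$ is onto. Indeed, if $\xi\in\ker L_u$, then $d\pr(\xi)$ is a holomorphic map $S^2\to T_qM$ vanishing at $0$, so $\xi$ is vertical. A holomorphic vector field along $u_v$ in the fibre which vanishes at $0$ and is tangent to $D$ at $\infty$ has the form $\zeta w$ with $w\in E_q$. So $\dim\ker L_u=2n$, which equals the index $2c_1(F)-2$.

Now suppose that $u(\Delta_0)\not\subset\overline B$. Follow a segment in $\operatorname{int}\Delta_0$ from $0$ to a point mapped outside $\overline B$. As $u$ leaves $\overline B$, it passes a point of $V\setminus\overline B$ with $du\neq0$, and $Y(u)=0$ there. Hence (T3) applies to each of the open sets $\{u(\Delta_r)\subset V\}$, $r=1,2,\dots$, and these cover $\Mm$.
\end{proof}

Fix a generic $J$. For $u\in\Mm$, define the \emph{entry time}
\[
\ell(u)=\min\{r\in\R\mid u(\Delta_r)\subset\overline B\}.
\]
It is well defined because $u(0)\in B$ and $u(\infty)\notin\overline B$. Theorem~\ref{thm:dyn} follows from \eqref{eq:A} and the next two propositions.

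\begin{Proposition}\label{prop:unbounded}
The function $\ell$ is not bounded above on $\Mm$.
\end{Proposition}

\begin{Proposition}\label{prop:orbit}
If $\ell(u_k)\to\infty$ for some sequence $u_k\in\Mm$, then $H$ has a contractible $1$--periodic orbit in $W$ with action in $(h,h+A)$.
\end{Proposition}

\subsection{Proof of Proposition~\ref{prop:unbounded}}

Choose $\epsilon>0$ such that $u_v(\Delta_0)\subset B$ whenever $0<\|v\|<2\epsilon$. By Lemma~\ref{lem:manifold} these lines form an open subset of $\Mm$, with coordinate $v=u(1)-p$. They have no limit in $\Mm$ as $v\to0$. Hence
\[
\Kk=\Mm\setminus\{u_v\mid 0<\|v\|<\epsilon\}
\]
is a closed subset of $\Mm$, and it is a manifold with boundary $\{u_v\mid\|v\|=\epsilon\}$.

Suppose that $\ell\le r$ on $\Mm$. We claim that $\Kk$ is then compact. Given a sequence $u_k\in\Kk$, cut $Y$ off inside $\Delta_r$ and apply (T1) to get a limit $u$. If there is no bubble, then $u\in\Kk$.

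Otherwise, note that a bubble has area at least $A$ by Lemma~\ref{lem:cut}(3), while $\Ee(u_k;S^2)\le A$. So there is exactly one exceptional point, and $u$ has zero energy. The exceptional point is not $0$, because a sphere in $\overline B$ has zero area. Thus $u(0)=p$, and since $\p_su=0$ we get $u\equiv p$. As $u_k(\infty)\in D$, the exceptional point must be $\infty$. But then $u_k\to p$ uniformly on $\Delta_0$. By Lemma~\ref{lem:manifold}, $u_k=u_{v_k}$ for large $k$, with $v_k\to0$. This contradicts $u_k\in\Kk$, and the claim follows.

Since $\Kk$ is compact and $u(\infty)\in D$, there is a real number $\zeta_0>\|p\|/\epsilon$ such that $u(\zeta_0)\notin M$ for all $u\in\Kk$. Also $u(\zeta_0)\notin D$, by Lemma~\ref{lem:energy}. We obtain a continuous map
\[
\Kk\to E\setminus M\simeq S(E),\qquad u\mapsto u(\zeta_0).
\]
On $\p\Kk$ it is $v\mapsto p+\zeta_0v$, which parametrizes a sphere around the origin of $E_q$. So a fibre of $S(E)$ bounds modulo $2$, contrary to Lemma~\ref{lem:fibre}. \qed

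\subsection{Proof of Proposition~\ref{prop:orbit}}

Write $\ell_k=\ell(u_k)$. We first show that there is a $\delta>0$ such that, for all large $k$,
\begin{equation}\label{eq:ends}
\Ee(u_k;\Delta_{\ell_k-1})\ge\delta\qquad\text{and}\qquad\Ee(u_k;\Delta_2)\le A-\delta .
\end{equation}

Suppose that $\Ee(u_k;\Delta_{\ell_k-1})\to0$ along a subsequence. The maps $w_k(s,t)=u_k(s+\ell_k,t)$ send $\Delta_0$ into $\overline B$ and $0$ to $p$. Their equations converge on $\operatorname{int}\Delta_{-1}$, because $J_\zeta$ is smooth at $\zeta=0$. By (T1), a subsequence converges there without bubbles to a map that is independent of $s$, and hence to the constant $p$. Then $w_k(\Delta_{-1/2})\subset B$ for large $k$, which contradicts the definition of $\ell_k$.

Suppose next that $\Ee(u_k;\Delta_2)\to A$ along a subsequence. By \eqref{eq:total}, both $\Ee(u_k;S^2\setminus\Delta_2)$ and $\iint\beta'(h-H_t(u_k))$ tend to zero. By (T1), a subsequence converges on $S^2\setminus\Delta_2$ without bubbles to a constant, which lies in $D$ because $u_k(\infty)\in D$. Since $H=0$ on $D$, the double integral tends to $h>0$. This contradiction proves \eqref{eq:ends}.

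Since the total energy is at most $A$, we can choose $r_k\in[2,\ell_k-1]$ such that the loops $\gamma_k=u_k(r_k,\cdot)$ satisfy
\[
\int_0^1|\dot\gamma_k-X_{H_t}(\gamma_k)|^2\,dt=\int_0^1|\p_su_k(r_k,t)|^2\,dt\le\frac{A}{\ell_k-3}\longrightarrow0 .
\]
These loops are bounded in $W^{1,2}$. By the Arzel\`a--Ascoli theorem a subsequence converges uniformly, and its limit $x$ is a $1$--periodic orbit of $H$ in $X$.

By \eqref{eq:action} and \eqref{eq:ends}, the action of $\gamma_k$ with the spanning disc $u_k|_{\Delta_{r_k}}$ lies in $[h+\delta,h+A-\delta]$. Join $\gamma_k$ to $x$ by short geodesics. The area of the resulting cylinder tends to zero, because the $\gamma_k$ have bounded length. Attaching this cylinder for one large $k$, we obtain a spanning disc $w$ for $x$ for which the action lies in $(h,h+A)$.

If $x$ met $D$, it would be a constant orbit with $H=0$, and $w$ would be a sphere. The action would then lie in $A\Z$, by Lemma~\ref{lem:cut}(3). This is impossible, because $h\in A\Z$.

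So $x$ misses $D$. The discs $u_k|_{\Delta_{r_k}}$ miss $D$ by Lemma~\ref{lem:energy}, and for large $k$ so does the cylinder. Hence $x$ and $w$ lie in $X\setminus D$, which is symplectomorphic to the interior of $U_\rho\subset W$. Therefore $x$ is a contractible $1$--periodic orbit of $H$ in $W$ with $h<\Aa_H(x)<h+A$. \qed

\end{document}
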